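# On the failure of the grand coalition to form under nested binding agreements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dynamic coalition formation process in which far-sighted players sign and terminate nested binding agreements, and the signatories of each agreement share its surplus. In this process, the grand coalition is always one move away, that move raises every player's payoff, and the grand coalition is never dissolved once formed. Whether it must eventually form was left open by Heitzig (2026). We show that it need not. For every discount factor, we give a four-player game that has equilibria, and in which the grand coalition forms in *none* of them. This holds from every non-grand initial state, under both unilateral and unanimous termination. We also give a game in which every agreement strictly benefits its signatories, and which nevertheless has an equilibrium that cycles forever whenever the players are sufficiently patient.

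*Subject Classification:* Games: Cooperative, Games: Stochastic

## 1. Introduction

Large cooperative arrangements are often assembled in stages. Two countries link their carbon markets, the resulting bloc links with another, and so on. Each agreement builds on the earlier ones, and any of them may later be terminated. If full cooperation is efficient, one might expect such a process to reach it sooner or later.

Heitzig and Kornek (2018) model this situation as a Markov process on hierarchies of agreements, and their simulations lead to a global agreement. Heitzig (2026) gives the model an axiomatic form and separates two questions. The first is *persistence*: does the grand coalition survive once it has formed? He shows that it does. The second is *arrival*: does it form at all? He proves arrival for three players, for impatient players when agreements are gainful, and when distributional stakes are small. He also shows that no equilibrium traverses a cycle deterministically.

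Two problems remain open there. Can arrival fail at all? In particular, can it fail when termination is unilateral and the discount factor is close to one?

We answer both in the affirmative. The obstruction is a *constant sum* contest between two pairs of players, in which the losing pair can always become the winning pair by signing or terminating its own agreement. The grand coalition would give everyone a small gain, but it would also freeze the current ranking. The pair that is behind therefore always has something better to do.

### Our contributions

- For every discount factor, we give a four-player game in which no equilibrium ever moves from a non-grand state to the grand coalition (Section 3). The proof places no restriction on the probabilities of the moves.

- We construct an equilibrium of this game explicitly, on all 52 states and under both termination rules (Section 4). In each period, a uniformly drawn player decides the move.

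- We show that arrival can fail for patient players even if every agreement strictly benefits all its signatories (Section 5).

### Related Literature

*Nested agreements:* The states and the sharing rule are due to Heitzig (2011) and Heitzig and Kornek (2018). The closest work is Heitzig (2026), from which we take the axioms and the persistence result (Lemma 1). That paper also contains a four-player example in which two pairs alternately form and dissolve, while the veto against the grand coalition rotates. Our cycle visits the same four states. That example, however, was obtained under an earlier notion of profitability, for discount factors up to 3/4, and it is not an equilibrium under the present axioms.

*Dynamic coalition formation with externalities:* The process framework is that of Konishi and Ray (2003), and payoffs are given by a partition function (Thrall and Lucas 1963). Gomes and Jehiel (2005) and Hyndman and Ray (2007) show that externalities can sustain inefficiency when a proposer chooses the transfers. Their results do not apply here, since transfers are fixed by the sharing rule and the hierarchy. The contest behind our first game is a version of matching pennies.

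## 2. Model and Preliminaries

In this section, we restate the model of Heitzig (2026) in our notation. We use per-period ("myopic") surplus sharing with equal weights.

### 2.1 States, moves and payoffs

Let $N$ be the set of players. A *state* $x$ is a family of subsets of $N$, called *agreements*, each of size at least two, any two of which are nested or disjoint. The maximal agreements and the remaining singletons form a partition $P(x)$. A state is *grand* if it contains $N$. For non-grand $x$, let $g_x=x\cup\{N\}$.

A move $m$ at $x$ has a target $\tau(m)$ and a set $R(m)$ of *consenting players*. There are three kinds of moves.

- A *merge* adds an agreement $K$ that is a union of two or more blocks of $P(x)$. Here $R(m)=K$. The merge with $K=N$ is the *merge-all*.
- A *termination* deletes some $K\in x$ along with every agreement containing it. Under the *unilateral* rule, $R(m)$ is any single member of $K$. Under the *unanimous* rule, $R(m)$ is the block of $P(x)$ containing $K$.
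- The *stay* of player $i$ has target $x$ and $R(m)=\{i\}$.

A partition function assigns a worth $v(C,P)$ to each block $C$ of each partition $P$. We require that the worth $v(N)$ of the grand coalition strictly exceed the total worth of every other partition.

The payoff $\pi_i(x)$ of a singleton is its worth. For a maximal agreement $K\in x$ and $i\in K$,
$$\pi_i(x)=\pi_i(x\setminus\{K\})+\frac1{|K|}\Big(v(K,P(x))-\sum_{j\in K}\pi_j(x\setminus\{K\})\Big).\tag{1}$$
The bracket is the *surplus* of $K$ at $x$. In particular, the merge-all raises every payoff by the same positive amount.

### 2.2 Equilibrium

A *process* specifies a probability distribution over the moves at each state. A move is *made* if its probability is positive. Given a discount factor $\delta\in(0,1)$, the *values* $\ell(x)\in\mathbb R^N$ are defined by
$$\ell(x)=(1-\delta)\pi(x)+\delta\,\ell^+(x),$$
where $\ell^+(x)$ is the expected value of the next state.

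A move $m$ at $x$ is:

- *profitable* if $\ell_i(\tau(m))\ge \ell_i^+(x)$ for all $i\in R(m)$;
- *dominated* by a move $m'$ at $x$ if $R(m')\subseteq R(m)$ and $\ell_i(\tau(m'))>\ell_i(\tau(m))$ for all $i\in R(m')$;
- *rational* if it is profitable and undominated.

A process is an *equilibrium* if the following hold at every state.

**(E1)** Only rational moves are made.

**(E2)** If some merge or termination is rational, the state is left with positive probability.

**(E3)** A move that some player ranks first among the rational moves is made.

We break ties by assuming that no termination is made if all its consenting players are indifferent between it and staying.

Our results do not depend on such conventions. Theorem 1 uses only two facts: moves that are made are undominated, and Lemma 1 below holds. Moreover, the equilibria we construct are *complete*, by which we mean that:

1. the moves made are exactly the rational ones, and
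2. every merge or termination made is strictly better than staying for each of its consenting players.

A complete equilibrium satisfies (E1)–(E3) however ties and first choices are defined.

### 2.3 Two basic facts

**Lemma 1** (Persistence; Heitzig 2026). *In any equilibrium, if the merge-all is made at $x$, then $g_x$ is absorbing.*

We include the short proof in Appendix A.

Next, suppose that $x$ is left with probability $s>0$. Let $t(x)$ be the expected value of the target, conditioned on leaving. Solving the equation for $\ell(x)$ gives
$$\ell(x)=(1-\kappa_s)\pi(x)+\kappa_s\,t(x),\qquad \ell^+(x)=(1-s)\ell(x)+s\,t(x),\qquad \kappa_s=\frac{\delta s}{1-\delta+\delta s}.\tag{2}$$
Hence *the stay of player $i$ is profitable if and only if $\pi_i(x)\ge t_i(x)$.*

### 2.4 Four players

From now on, $N=\{1,2,3,4\}$, $A=\{1,2\}$ and $B=\{3,4\}$. An agreement other than $A$, $B$ and $N$ is *mixed*. The *cycle* consists of the four states
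$$\emptyset\ \to\ \{A\}\ \to\ \{A,B\}\ \to\ \{B\}\ \to\ \emptyset .$$
A move along an arrow is a *flip*, and a move against an arrow is a *reverse flip*. Every other non-grand state is of one of three types:

- Type I: one mixed pair.
- Type II: two mixed pairs.
- Type III: a trio, with at most one agreement inside it.

## 3. A Game in Which No Equilibrium Arrives

For $0<\varepsilon<1/2$, the game $\Gamma_\varepsilon$ has $v(N)=2+4\varepsilon$, and is otherwise given by Table 1. In the first four rows, the worth of a block is the sum of its members' payoffs.

| State $x$ | Worths and payoffs | $\pi_i(g_x)-\pi_i(x)$ |
|---|---|---|
| $\emptyset$ | members of $A$ get 0, members of $B$ get 1 | $\varepsilon$ |
| $\{A\}$ | members of $A$ get 1, members of $B$ get 0 | $\varepsilon$ |
| $\{A,B\}$ | members of $A$ get 0, members of $B$ get 1 | $\varepsilon$ |
| $\{B\}$ | members of $A$ get 1, members of $B$ get 0 | $\varepsilon$ |
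| Type I | the pair is worth $-5$, each singleton 1 | $5/4+\varepsilon$ |
| Type II | the pair containing player 1 is worth $-2$, the other $-20$ | $6+\varepsilon$ |
| Type III | the trio is worth $-120$, the singleton 1 | $121/4+\varepsilon$ |

*Table 1. The game $\Gamma_\varepsilon$.*

By (1), the payoffs within the mixed agreements are as follows.

- At Type I, the pair's member from $A$ gets $-3$, and its member from $B$ gets $-2$.
- At Type II, each pair splits its worth equally.
- At Type III, the reference payoffs in (1) lie in $[-3,1]$, so each member of the trio gets less than $-37$.

At a cycle state, we call the players with payoff 1 the *winners*, and the others the *losers*. A flip needs the consent of losers only, and it turns them into winners.

Our first result is the following (proof in Appendix A).

**Theorem 1.** *Let $\varepsilon<1-\delta$. Under either termination rule, no equilibrium of $\Gamma_\varepsilon$ makes the merge-all at any state.*

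The reason is that a player who keeps out of mixed agreements never receives a negative payoff. A flip therefore guarantees the losers at least one winning period, which is worth $1-\delta$, whatever happens afterwards. The grand coalition offers them only $\varepsilon$.

## 4. Existence of an Equilibrium

Theorem 1 would be vacuous if $\Gamma_\varepsilon$ had no equilibrium, so we now construct one.

Call player $i$ *content* at $x$ if $\pi_i(x)\ge1$. In each period, a player is drawn uniformly at random, and her *proposal* is carried out. The proposals are as follows.

- A content player proposes her stay.
- A discontent player at a cycle state proposes the flip.
- A discontent player elsewhere proposes the termination of highest value to her, among those that need her consent.

There is one exception: under the unanimous rule, everyone proposes to stay at a grand state. The definition is not circular, since the cycle is closed and terminations reduce the number of agreements.

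This process is an equilibrium (proof in Appendix B).

**Theorem 2.** *Let $\varepsilon<\delta/2$. Under either termination rule, the above process is a complete equilibrium of $\Gamma_\varepsilon$. From every non-grand state, it enters the cycle almost surely and remains there forever.*

In particular, the single game $\Gamma_{1/4}$ has a non-arriving equilibrium for every $\delta>1/2$. Taking $\varepsilon<\min\{1-\delta,\delta/2\}$ and combining the two theorems, we obtain our main conclusion.

**Corollary 1.** *For every $\delta\in(0,1)$, there is a four-player game with the following property under both termination rules: an equilibrium exists, and in every equilibrium, the probability of ever reaching a grand state from a non-grand state is zero.*

## 5. Gainful Agreements

In $\Gamma_\varepsilon$, some agreements have a negative surplus. One might hope that arrival is restored if *every* surplus is positive, since a termination then lowers the current payoff of whoever makes it. For impatient players, gainful agreements do ensure arrival (Heitzig 2026). We now show that for patient players they do not.

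The game $\Gamma^*$ is symmetric within $A$ and within $B$. We write $A=\{a,a'\}$ and $B=\{b,b'\}$ in any order, and abbreviate $\{a,b\}$ as $ab$. We set $v(N)=1$. The worth of any other block is the sum of its members' payoffs in Table 2.

| State $x$ | $\pi_a$ | $\pi_{a'}$ | $\pi_b$ | $\pi_{b'}$ | Surpluses of maximal agreements | $\pi_i(g_x)-\pi_i(x)$ |
|---|---|---|---|---|---|---|
| $\emptyset$ | −2 | −2 | −9 | −9 | none | 23/4 |
| $\{A\}$ | 2 | 2 | −2 | −2 | 8 | 1/4 |
| $\{A,B\}$ | −2 | −2 | 2 | 2 | 4, 8 | 1/4 |
| $\{B\}$ | −4 | −4 | −2 | −2 | 14 | 13/4 |
| $\{ab\}$ | −1 | 2 | −8 | −8 | 2 | 4 |
| $\{ab,a'b'\}$ | 5 | 5 | −5 | −5 | 6, 6 | 1/4 |
| $\{aa'b\}$ | 4 | 4 | −3 | −5 | 18 | 1/4 |
| $\{A,aa'b\}$ | 3 | 3 | −1 | −5 | 3 | 1/4 |
| $\{ab,aa'b\}$ | 3 | 6 | −4 | −5 | 12 | 1/4 |
| $\{abb'\}$ | 5 | −1 | −2 | −2 | 21 | 1/4 |
| $\{B,abb'\}$ | −1 | −1 | 1 | 1 | 9 | 1/4 |
| $\{ab,abb'\}$ | 5 | −1 | −2 | −2 | 18 | 1/4 |

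*Table 2. The game $\Gamma^*$.*

States with the same partition have the same block totals, the payoffs obey (1), and every surplus is positive. Even so, arrival can fail (proof in Appendix C).

**Theorem 3.** *There exist $\delta_0<1$ and $\eta>0$ such that, for every $\delta\in(\delta_0,1)$ and either termination rule, $\Gamma^*$ has a complete equilibrium with the following properties:*

*(i) the cycle is never left, so the grand coalition never forms from $\emptyset$;*

*(ii) every non-grand state is left with probability at least $\eta$;*

*(iii) under the unilateral rule, the merge-all is never made, and the cycle is reached almost surely from every state.*

Here, the pair $A$ terminates a gainful agreement because it expects to be the first to sign again. Statement (ii) shows that the result does not rely on slowing the process down as $\delta\to1$.

## 6. Conclusions and Future Work

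With four players, the axioms of the nested agreement process do not imply arrival, for any discount factor or either termination rule. A Pareto improving merger can be refused forever if it freezes a division that the disadvantaged players are able to overturn.

Some questions remain. Theorem 3 exhibits one non-arriving equilibrium, and we do not know whether *all* equilibria can fail to arrive when every surplus is positive. We have also not considered the variant of Heitzig (2026) in which long-term rather than per-period surplus is shared.

## Appendix A. Proofs of Lemma 1 and Theorem 1

We use two observations.

- A move that is made is not dominated by a stay. Hence it does not lower the value of any of its consenting players.
- At a non-grand state $y$, we have $\sum_i\ell_i(y)<v(N)$.

**Proof of Lemma 1.** Consider first the unilateral rule. A termination by $i$ at $g_x$ has a target $y$ that is either $x$ or the target of a termination by $i$ at $x$. The merge-all at $x$ is undominated, so $\ell_i(y)\le\ell_i(g_x)$. The termination is therefore not made.

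Under the unanimous rule, every termination made at $g_x$ has a target $y$ with $\ell(y)\ge\ell(g_x)$ in all coordinates. Then $\ell^+(g_x)\ge\ell(g_x)$, which gives $\ell(g_x)\ge\pi(g_x)$. Thus $\sum_i\ell_i(y)\ge v(N)$, which is impossible because $y$ is not grand. ∎

**Proof of Theorem 1.** Fix an equilibrium.

*Step 1: A guarantee.* Let $S_i$ be the set of non-grand states at which player $i$ belongs to no mixed agreement, and let $\mu=\min_{x\in S_i}\ell_i(x)$.

A move made at $x\in S_i$ either has its target in $S_i$, or is a merge that needs the consent of $i$. In both cases the target is worth at least $\mu$ to $i$. Hence $\ell_i^+(x)\ge\mu$.

Since $\pi_i\ge0$ on $S_i$, a minimising state gives $\mu\ge\delta\mu$, that is, $\mu\ge0$. Therefore
$$\ell_i(x)\ge(1-\delta)\pi_i(x)\ge0\qquad\text{for all }x\in S_i.\tag{3}$$

*Step 2: The merge-all is dominated.* Suppose that the merge-all is made at $x$. By Lemma 1, $\ell(g_x)=\pi(g_x)$. We consider each kind of state.

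- *Cycle state.* The losers get $\varepsilon$ at $g_x$. By (3), the flip gives each of them at least $1-\delta>\varepsilon$.
- *Type I.* The members of the pair get at most $-3/4+\varepsilon<0$ at $g_x$. Terminating the pair leads to $\emptyset$.
- *Type II.* The members of the pair not containing player 1 get $-4+\varepsilon<0$ at $g_x$. Terminating that pair makes them singletons.
- *Type III.* The members of the trio get less than $-6$ at $g_x$. Terminating the smallest agreement leads to $\emptyset$.

In the last three cases, (3) shows that the termination gives each of its consenting players a nonnegative value. So in every case the merge-all is dominated, contradicting (E1). ∎

## Appendix B. Proof of Theorem 2

We show that the proposed moves are exactly the rational ones. Put $\kappa=\kappa_{1/2}=\delta/(2-\delta)$, and note that $1-\kappa\le2(1-\delta)$.

*Step 1: The cycle.* Each cycle state is left with probability $1/2$. Hence $\ell_i^+=1/2$ there, and the values of winners and losers are
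$$W=1-\delta/2=(1-\kappa)+\kappa L,\qquad L=\delta/2 .$$
The flip and the winners' stays give their consenting players $W$. The reverse flip and the losers' stays give their consenting players $L$, and are unprofitable.

These are the only moves whose consenting set lies within $A$ or within $B$. So the flip and the winners' stays are rational. The remaining merges are treated in Step 4.

*Step 2: States of Types I–III.* We claim that at each such state $x$, every discontent player $i$ satisfies
$$\pi_i(x)<t_i(x)\le\text{the value to $i$ of her own proposal}.\tag{4}$$

*Type I.* Both members propose to move to $\emptyset$, so (4) holds. Let $u_i^-$ and $u_i^+$ be the values of a Type I state to player $i$ when she is inside and outside the pair, respectively. By (2), these do not depend on the particular state, and
$$-3<u_i^-<\ell_i(\emptyset)<u_i^+<1,\qquad u_i^+-u_i^-\le4(1-\kappa),\qquad u_i^++u_i^->-2 .\tag{5}$$

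*Type II.* Each player proposes to terminate her own pair, which is worth $u_i^+$ to her. The other pair's proposal is worth $u_i^-$. So $t_i(x)=(u_i^++u_i^-)/2>-1\ge\pi_i(x)$, and (4) holds.

*Type III.* All targets are worth more than $-3$, which gives the first inequality in (4). If the trio has no inner agreement, the only target is $\emptyset$. If it has an inner agreement $K$, the targets are $\emptyset$ and $\{K\}$, and the strict preferences are as follows.

- If $K=A$, the members of $K$ prefer $\{K\}$, and the third member prefers $\emptyset$.
- If $K=B$ or $K$ is mixed, the members of $K$ prefer $\emptyset$, and the third member prefers $\{K\}$.

Each member can propose her preferred target, except the third member when $K=A$ under the unilateral rule. In that case all three propose $\{K\}$. This proves (4).

By (2) and (4), a discontent player's stay is unprofitable. Her proposal is strictly better for her than staying, and is worth at least $\ell_i^+(x)$ to her. A content player at these states is a singleton with payoff $1>t_i(x)$, so her stay is rational.

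Under the unilateral rule, it follows that each proposed termination is rational. Any other termination is dominated by the proposal of its consenting player.

Under the unanimous rule, the same reasoning applies, except at a trio with an inner agreement. There, both terminations are proposed, and neither dominates the other. We must check that each is profitable for all three members. By Step 1 and (5), the values of the two targets to a member $i$ differ by at most $8(1-\delta)$. Also $t_i(x)-\pi_i(x)>34$ and $1-\kappa_{3/4}\ge1-\delta$. So (2) gives
$$\ell_i(x)<\ell_i^+(x)=t_i(x)-\tfrac14(1-\kappa_{3/4})\big(t_i(x)-\pi_i(x)\big)<t_i(x)-8(1-\delta).$$
Both targets are therefore worth more than $\ell_i^+(x)$, and both terminations are rational.

*Step 3: Grand states.* Under the unanimous rule, these are absorbing. Every termination is unprofitable, because the values at its target sum to less than $v(N)$. All stays are rational.

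Now consider the unilateral rule. At each grand state, we check that (4) holds for the discontent players, and that each content player strictly prefers staying to her terminations.

- *$x$ is a cycle state.* The losers get $\varepsilon<L$ at $g_x$, and both propose the same cycle state. So (4) holds. A winner has $\ell_i(g_x)\ge(1-\kappa)(1+\varepsilon)+\kappa L>W$, while her terminations lead into the cycle.

- *$x$ is of Type I or III.* The same players are discontent at $g_x$ as at $x$. Their only new target is $x$, which is worse than their proposal at $x$. So $g_x$ is left with the same probability as $x$, and $t(g_x)=t(x)$. Their payoffs at $g_x$ are negative at Type I and below $-6$ at Type III, so (4) holds. A content player's only termination leads to $x$, and $\ell_i(g_x)>\ell_i(x)$ by (2).

- *$x$ is of Type II.* The members of the pair not containing player 1 get $-4+\varepsilon$. Both propose to terminate that pair, which is worth $u_i^+$ to them, so (4) holds. A member of the other pair gets $5+\varepsilon$. By (2) and (5),
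$$\ell_i(g_x)-u_i^-=(1-\kappa)(5+\varepsilon-u_i^-)>4(1-\kappa)\ge u_i^+-u_i^- ,$$
and her terminations are worth at most $u_i^+$.

In each case, a content player's payoff exceeds $1>t_i(g_x)$, so her stay is profitable. As in Step 2, the rational moves are exactly the proposals.

*Step 4: The remaining merges are dominated.* A mixed merge at a cycle state needs the consent of a winner. At the target, her payoff is negative and all proposed terminations lead into the cycle. Her value there is thus below $W$, and her stay dominates the merge.

A mixed merge at a Type I state needs the consent of a singleton $i$. At the target, her payoff is negative and all proposed terminations are worth at most $u_i^+$ to her. Her value there is thus below $u_i^+$, and her stay dominates the merge.

Finally, consider the merge-all at $x$. If $x$ is a cycle state, the losers value $g_x$ below $W$, so the flip dominates it. Otherwise:

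- Under the unanimous rule, $\ell(g_x)=\pi(g_x)$. The termination named in Step 2 of the proof of Theorem 1 gives its consenting players a positive value, whereas $g_x$ gives them a negative one.
- Under the unilateral rule, a player who is discontent at $g_x$ strictly prefers her proposal to $g_x$. By Step 3, she can reach the same target by a termination at $x$.

So the merge-all is dominated, and the process is a complete equilibrium. Every state of Types I–III is left with positive probability, and only by terminations. Hence the cycle is reached almost surely. ∎

## Appendix C. Proof of Theorem 3

Call a player *positive* or *negative* at $x$ according to the sign of $\pi_i(x)$. Table 2 shows the following for every state outside the cycle, grand states included.

**(a)** Every payoff has absolute value between $3/4$ and $8$.

**(b)** Some player is positive.

**(c)** Every maximal agreement has a negative member.

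*Step 1: The cycle.* At $\emptyset$ and $\{B\}$, make the flip with probability 1. At $\{A\}$ and $\{A,B\}$, make it with probability $1/20$, and otherwise make the stay of a positive player. Here and below, probability is split equally among the moves that fit a description.

The stationary distribution on the cycle is $(1,20,20,1)/42$. So as $\delta\to1$, the value of each cycle state tends to $-6/42$ for members of $A$, and to $-11/42$ for members of $B$. Take $\delta$ large enough that all these values lie in $(-1/2,1/2)$.

The players who flip at $x$ have payoff $-2$ there. By (2), the flip is profitable and strictly better for them than staying, so it is rational. For the same reason, every reverse flip is dominated by a stay. Again by (2), exactly the stays of the positive players are profitable, and these are undominated.

It remains to define the process outside the cycle, and to show that every merge leaving the cycle is dominated.

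*Step 2: The unilateral rule.* Give the cycle states level 0. Give any other state a level equal to its number of agreements, which is 1, 2 or 3. A termination at a state outside the cycle lowers the level, and a merge into such a state raises it.

Let $c=\ell(\emptyset)$. By (2), the values of consecutive cycle states differ by at most $220(1-\delta)$. Hence $|\ell_i(x)-c_i|\le C_0(1-\delta)$ at level 0, where $C_0=660$. For $k=1,2,3$, put
$$\theta_k=\frac1{33\,C_{k-1}},\qquad C_k=C_{k-1}+\frac{10}{\theta_k}.$$
These constants do not depend on $\delta$. Assume that $1-\delta\le\theta_3$, the smallest of the $\theta_k$.

We define the process by induction on the level. At a state $x$ of level $k$:

- with probability $\theta_k$, make a termination by a negative player that is of highest value to her among her terminations;
- otherwise, make the stay of a positive player.

Such moves exist by (b) and (c).

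Suppose that all values at lower levels are within $C_{k-1}(1-\delta)$ of $c$. By (2), both $\ell(x)$ and $\ell^+(x)$ have the form
$$c+\alpha\big(\pi(x)-c\big)+(1-\alpha)\big(t(x)-c\big),\qquad \frac{1-\delta}{4\theta_k}\le\alpha\le\frac{1-\delta}{\theta_k}.$$
By (a), $\pi_i(x)-c_i$ has the sign of $\pi_i(x)$, and its absolute value lies between $1/4$ and $10$. So $\ell_i(x)-c_i$ and $\ell_i^+(x)-c_i$ have that sign too. Their absolute values are at most $C_k(1-\delta)$, and at least
$$\Big(\frac1{16\theta_k}-C_{k-1}\Big)(1-\delta)>C_{k-1}(1-\delta).$$
This continues the induction, and proves the following property.

**(S)** *For a negative player at $x$, both $\ell_i(x)$ and $\ell_i^+(x)$ are strictly below her value at every state of lower level. For a positive player, they are strictly above.*

Property (S) determines the rational moves.

- A negative player's stay is unprofitable. Her best terminations are rational, and they dominate her other terminations.
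- A positive player's stay is rational, and it dominates her terminations.
- By (c), a merge into a state outside the cycle needs the consent of a player who is negative at the target. Her stay dominates that merge. This includes all merges leaving the cycle.

The process is thus a complete equilibrium. It never makes the merge-all, and its level falls to 0 almost surely. This proves (i)–(iii) under the unilateral rule, with $\eta=\theta_3$.

*Step 3: The unanimous rule.* Define the process outside the cycle as follows.

- At a grand state, everyone stays.
- At Types II and III, make the merge-all with probability 1.
- At a Type I state $\{ab\}$, terminate with probability $1/2$, and otherwise make the stay of $a'$.

By (2), the values at Type I approach those at $\emptyset$ as $\delta\to1$. So they also lie in $(-1/2,1/2)$ for large $\delta$. At Types II and III we have $\ell_i(x)=\pi_i(x)+\delta/4$, and at grand states $\ell=\pi$. At the states of these last three kinds, a negative player therefore has value at most $-3/4$.

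By (c), any merge into such a state from the cycle or from Type I is dominated by a stay. The merge from $\emptyset$ to $\{ab\}$ is also dominated, since (2) gives $\ell_b(\{ab\})<\ell_b(\emptyset)$. Hence no merge leaving the cycle is rational.

At $\{ab\}$, both $a$ and $b$ have payoffs below their values at $\emptyset$, so the termination is rational. The only profitable stay is that of $a'$, and it is undominated.

At Types II and III, every maximal agreement has a member with payoff at least 1. Every termination leads to the cycle or to Type I, where her value is below $1/2$. So each termination is dominated by her stay, and does not dominate the merge-all. The merge-all is profitable and strictly better than staying for everyone. It is therefore the only rational move.

At a grand state, all stays are rational. All terminations are unprofitable, because the values at their targets sum to less than $v(N)$.

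The process is thus a complete equilibrium satisfying (i) and (ii). ∎
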